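\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\cN}{\mathcal N}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\Ob}{\overline\Omega}
\newcommand{\dn}{\partial_{\vec n}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\title{A short proof of the global H\"older estimate for fully nonlinear degenerate or singular mixed problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the global H\"older estimate of Birindelli, Demengel and Leoni for mixed Dirichlet--Neumann problems governed by fully nonlinear, degenerate or singular elliptic operators. It consists of one explicit barrier and one doubling of variables. It needs no comparison principle, no local regularity theory and no change of coordinates in the equation.
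\end{abstract}

\section{Introduction}

This note concerns the regularity up to the boundary of viscosity solutions of
\begin{equation}\label{mix}
\left\{\begin{array}{c}
-|\nabla u|^\alpha F(x,\nabla u,D^2u)+\beta(u)=f\quad\text{in }\Omega,\\[1ex]
u=0\ \text{ on }\cD,\qquad \dn u=0\ \text{ on }\cN.
\end{array}\right.
\end{equation}
Here $\Omega\subset\R^N$ is a bounded domain whose boundary is split into two parts $\cD$ and $\cN$, the exponent $\alpha$ is larger than $-1$, the operator $F$ is uniformly elliptic, $\beta$ is nondecreasing and $f$ is bounded.

Birindelli, Demengel and Leoni \cite[Theorem 4.8]{BDL} proved that solutions are H\"older continuous in $\Ob$, including the points where $\cD$ meets $\overline\cN$. Their theorem applies more generally to a subsolution $u$ and a supersolution $v$. It bounds $u(x)-v(y)-\max(u-v)$ by $M|x-y|$ if $\max(u-v)>0$, and by $M|x-y|^\gamma$ if $\max(u-v)=0$.

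Their proof, the only one we know of, first obtains a local H\"older estimate, upgrades it to a local Lipschitz estimate, and deduces a comparison principle. It then flattens the boundary and compares with a barrier in a wedge, built from an ordinary differential equation. The remaining Dirichlet points are covered by an earlier result. Two more doublings of variables, five in all, give the two global bounds.

Our aim is to reach the same theorem directly, by means of three observations.
\begin{enumerate}
\item After dividing by $|\nabla u|^\alpha$, one only needs the inequality $F\ge-|\nabla u|$ for large gradients, and its analogue for supersolutions. The exponent $\alpha$ then disappears.
\item Let $d$ be a defining function of the boundary with small gradient. Replacing $|x-\xi|$ by $|x-\xi|+d(\xi)-d(x)$ makes the classical barrier $|x-\xi|^{-k}$ compatible with the Neumann condition. This one barrier gives both the $L^\infty$ bound and the H\"older decay at every point of $\cD$, whether or not it is a junction point.
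\item The function $t^\gamma$ lies below $\varepsilon+\varepsilon^{1-1/\gamma}t$ for all $\varepsilon>0$. Hence a single Lipschitz estimate, valid above any level $\varepsilon$, gives both global bounds. It is proved on all of $\Ob\times\Ob$ at once, so there is no localization term and no bootstrap.
\end{enumerate}

Most of the tools have a long history. Growth lemmas based on $|x-\xi|^{-k}$ are due to Landis \cite{La}; see \cite{CS} for their use in boundary H\"older estimates. The work closest to our barrier argument is that of Ibraguimov and Nazarov \cite{IN} on linear mixed problems, continued in \cite{CIN}. Near the Neumann boundary they use the radial barrier in thin shells, together with a chain of balls at every scale. Our modified barrier crosses each scale in one step. Adding a multiple of $d$ to obtain a strict Neumann inequality is itself a standard device, see \cite[Section 7]{CIL}.

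The doubling argument is that of Ishii and Lions \cite{IL}. Exponential weights adapting it to the Neumann condition appear in Barles and Da Lio \cite{BDa}, Patrizi \cite{Pa} and \cite{BDL}, and we take the concave profile from \cite{BDL}. For the use of the equation only at large gradients, see Imbert and Silvestre \cite{IS}. The only result of viscosity theory that we quote is the theorem on sums from \cite{CIL}.

Section 2 fixes the setting. Section 3 collects the geometric facts we need and states the Lipschitz estimate. Section 4 contains the barrier and the main theorem. The Lipschitz estimate is proved in Section 5, the Appendix.

\section{Notation and assumptions}

Let $\Omega\subset\R^N$ be bounded, open and connected. Let $\cN$ be a relatively open $C^2$ portion of $\partial\Omega$, with outer unit normal $\vec n$, and let $\cD=\partial\Omega\setminus\cN$. We take $\cD\neq\emptyset$; the case $\cD=\emptyset$ is settled in Remark \ref{neumann}. We write $B(x,r)$ for the \emph{closed} ball and $|X|$ for the operator norm of a symmetric matrix $X$.

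We assume that there are $0<a\le A$, $c_F>0$ and $\theta\in(0,1]$ such that, for $x,y\in\Ob$, $p,q\in\R^N$ and symmetric matrices $X,Y$:
\begin{itemize}
\item[(H1)] $F(x,p,0)=0$;
\item[(H2)] $a\tr Y\le F(x,p,X+Y)-F(x,p,X)\le A\tr Y$ whenever $Y\ge0$;
\item[(H3)] $|F(x,p,X)-F(x,q,X)|\le c_F|p-q|$;
\item[(H4)] $|F(x,p,X)-F(y,p,X)|\le c_F|X|\,|x-y|^\theta$.
\end{itemize}
In terms of the Pucci operator $\cM^+(X)=A\tr X^+-a\tr X^-$, these give
\[
F(x,p,X)\le\cM^+(X),\qquad F(x,p,X)-F(x,p,Y)\le\cM^+(X-Y).
\]
On the boundary we assume:
\begin{itemize}
\item[(H5)] each point of $\cD\cap\overline\cN$ has an open neighborhood and a $C^2$ diffeomorphism $H$ of it onto an open ball centered at $0$, which sends the point to $0$ and under which $\Omega$, $\cD$, $\cN$ correspond to
\[
\{x_N>0\},\qquad\{x_N=0,\ x_{N-1}\le0\},\qquad\{x_N=0,\ x_{N-1}>0\};
\]
\item[(H6)] there are $c_1,s_1>0$ such that $B(z,s)\setminus\Ob$ contains a ball of radius $c_1s$, for all $z\in\cD$ and $0<s\le s_1$.
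\end{itemize}
Conditions (H1)--(H5) are those of \cite{BDL}, where in addition $\theta>1/2$. Condition (H6) is weaker than the uniform exterior sphere condition used there. A constant is called \emph{universal} if it depends only on $\Omega,\cN,a,A,c_F,\theta$. The letters $c,C$ denote positive universal constants, which may change from line to line.

The function $\beta$ is continuous and nondecreasing, with $\beta(0)=0$.

\begin{defi}
An upper semicontinuous function $u:\Ob\to\R$ is a \emph{subsolution} of \eqref{mix} if $u\le0$ on $\cD$ and the following holds whenever $\varphi$ is $C^2$ near $x$ and $u-\varphi$ has a local maximum at $x$ relative to $\Ob$:
\begin{itemize}
\item[(i)] if $x\in\cN$, then $\dn\varphi(x)\le0$;
\item[(ii)] if $x\in\Omega$ and $\nabla\varphi(x)\ne0$, then $-|\nabla\varphi|^\alpha F(x,\nabla\varphi,D^2\varphi)+\beta(u)\le f$ at $x$.
\end{itemize}
\emph{Supersolutions} are lower semicontinuous and satisfy the reversed inequalities, with local minima in place of maxima. A \emph{solution} is both.
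\end{defi}

The definition in \cite{BDL} has a further requirement at points where $u$ is locally constant, which we do not need. Unless stated otherwise we take $\beta=0$, and $u$ and $v$ denote a subsolution and a supersolution with bounded right-hand sides $f$ and $g$.

\begin{rema}\label{norm}
Let $P>0$ satisfy $P^{1+\alpha}\ge\max\{\|f\|_\infty,\|g\|_\infty\}$. The functions $u/P$ and $v/P$ correspond to the operator $F(x,Pp,PX)/P$, which satisfies (H1)--(H4) with the same constants, and to right-hand sides bounded by $1$. So we may assume $|f|,|g|\le1$, and we then call $u$ and $v$ \emph{normalized}. Since $|p|^{-\alpha}\le|p|$ for $|p|>1$, at points of $\Omega$ we have
\begin{equation}\label{large}
\begin{array}{ll}
F(x,p,X)\ge-|p| &\text{ if }(p,X)\in\overline J^{2,+}u(x),\ |p|>1,\\[1ex]
F(y,q,Y)\le|q| &\text{ if }(q,Y)\in\overline J^{2,-}v(y),\ |q|>1.
\end{array}
\end{equation}
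Here $\overline J^{2,\pm}$ are the closed semijets of \cite{CIL}; passing to the closure is allowed because $F$ is continuous. Note also that $-v$ is a subsolution for the operator $-F(x,-p,-X)$, which again satisfies (H1)--(H4).
\end{rema}

\section{Preliminary results}

\subsection{The geometry of the boundary}

Near each point of the compact set $\overline\cN$, the domain is given by $\{\rho>0\}$ for some $C^2$ function $\rho$ with $\nabla\rho\ne0$. At junction points one takes $\rho=H_N$. Gluing these functions by a partition of unity and multiplying by a small constant, we get $d\in C^2_c(\R^N)$ and $\kappa\in(0,\frac14]$ with
\begin{equation}\label{d}
|\nabla d|\le\tfrac14\ \text{ in }\R^N,\qquad d\ge0\ \text{ in }\Ob,\qquad d=0\ \text{ and }\ \dn d\le-\kappa\ \text{ on }\cN.
\end{equation}
On $\cN$ we have $\nabla d=-|\nabla d|\,\vec n$. Hence Taylor's formula for $d(y)\ge0$ at $x$ gives
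\begin{equation}\label{sphere}
(x-y)\cdot\vec n(x)\ge-C_0|x-y|^2\qquad\text{for }x\in\cN,\ y\in\Ob,
\end{equation}
where $C_0=1+\|D^2d\|_\infty/\kappa$.

We say that $\xi\in\R^N$ is \emph{admissible} if
\[
\dist(\xi,\Omega)\le\tfrac\kappa2\dist(\xi,\cN).
\]
Every point of $\Ob$ is admissible. So are suitable exterior points near $\cD$.

\begin{lemma}\label{geom}
There are $\sigma,r_0\in(0,1)$, depending only on $\Omega$ and $\cN$, such that for all $z\in\cD$ and $0<r\le r_0$ there is an admissible $\xi\in B(z,r)$ with $B(\xi,\sigma r)\cap\Ob=\emptyset$.
\end{lemma}

\begin{proof}
We first find $z'\in\cD\cap B(z,r/2)$ with $\dist(z',\cN)\ge cr$, where $c\le1$. Cover $\cD\cap\overline\cN$ by finitely many open sets, each relatively compact in a chart given by (H5). The part of $\cD$ outside these sets is at positive distance from $\cN$, and for $z$ in that part we take $z'=z$. Otherwise we take $z'=H^{-1}(H(z)-c're_{N-1})$ with $c'>0$ small and fixed. This works for small $r$, because $H$ is bi-Lipschitz on compact subsets of the chart.

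Now apply (H6) at $z'$ with $s=\kappa cr/4$, and let $\xi$ be the center of the resulting ball. Then $\xi\in B(z,r)$, $\dist(\xi,\Omega)\le s$ and $\dist(\xi,\cN)\ge cr/2=2s/\kappa$. The lemma follows with $\sigma=c_1\kappa c/4$.
\end{proof}

We decrease $r_0$ so that $32\,C_0r_0<\kappa$. In particular $5r_0\le1$ and $4r_0\|D^2d\|_\infty\le1$.

\subsection{A Lipschitz estimate}

The next statement says that an affine bound on $u(x)-v(y)$ has to be checked only on the diagonal, on $\cD$, and for distant points. Its proof, in the Appendix, does not use Section 4.

\begin{prop}\label{lip}
There is a universal $\delta\in(0,1)$ with the following property. Let $u,v$ be normalized, let $\varepsilon\ge\max_{\Ob}(u-v)$ and let $L\ge1$. Suppose that
\[
u(x)-v(y)\le\varepsilon+L|x-y|\qquad\text{whenever }x\in\cD,\text{ or }y\in\cD,\text{ or }|x-y|\ge\delta .
\]
Then $u(x)-v(y)\le\varepsilon+15L|x-y|$ for all $x,y\in\Ob$.
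\end{prop}

\section{Global H\"older regularity}

For a normalized subsolution $u$, let $U(\xi,r)$ be the maximum of $u^+$ on $\Ob\cap B(\xi,r)$, with $U(\xi,r)=0$ if this set is empty. We set
\[
k=\frac{5NA+4}{a},\qquad\mu=\frac1{10}\Big(\frac\sigma{10}\Big)^k .
\]

\begin{lemma}\label{three}
If $\xi$ is admissible and $0<r\le r_0$, then
\[
U(\xi,2r)\le(1-\mu)\,U(\xi,4r)+\mu\,U(\xi,\sigma r)+r .
\]
\end{lemma}

\begin{proof}
Put $S=U(\xi,4r)$ and $\eta=S-U(\xi,\sigma r)$. The claim is $U(\xi,2r)\le S-\mu\eta+r$, so we may assume $\mu\eta>r$. On the compact set $K=\{x\in\Ob:\sigma r\le|x-\xi|\le4r\}$ consider
\[
h(x)=|x-\xi|+d(\xi)-d(x).
\]
By \eqref{d} and the choice of $r_0$, on $K$ we have
\begin{equation}\label{h}
\tfrac34|x-\xi|\le h\le\tfrac54|x-\xi|,\qquad\tfrac34\le|\nabla h|\le\tfrac54,\qquad h\,|D^2h|\le\tfrac52 .
\end{equation}
Our barrier is $G(h)$, where
\[
G(s)=S-\eta\Big(\frac\sigma2\Big)^k\Big[\Big(\frac rs\Big)^k-3^{-k}\Big].
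\]
The function $G$ is increasing, and
\[
G(\tfrac12\sigma r)\ge S-\eta,\qquad G(\tfrac52r)\le S-\mu\eta,\qquad G(3r)=S,\qquad G'\ge\frac{2\mu\eta}{r}>2\ \text{ on }(0,5r].
\]
It suffices to prove that $u\le G(h)$ on $K$. Indeed, $h\le\frac52r$ on $K\cap B(\xi,2r)$, while $U(\xi,\sigma r)=S-\eta\le S-\mu\eta$.

Suppose that $u-G(h)$ has a positive maximum on $K$, attained at $x$. Then $u(x)>S-\eta=U(\xi,\sigma r)\ge0$, so $x\notin\cD$ and $|x-\xi|>\sigma r$. Also $G(h(x))<S$, so $h(x)<3r$ and $|x-\xi|<4r$. Thus $x$ is a local maximum point relative to $\Ob$, and it lies in $\cN$ or in $\Omega$.

Suppose $x\in\cN$, and let $y\in\Ob$ be nearest to $\xi$. By admissibility, $|y-\xi|\le\frac\kappa2|x-\xi|$, and so $|x-y|\le2|x-\xi|$. By \eqref{d} and \eqref{sphere},
\[
\dn h(x)\ge\frac{(x-y)\cdot\vec n+(y-\xi)\cdot\vec n}{|x-\xi|}+\kappa\ge-16\,C_0r-\frac\kappa2+\kappa>0 .
\]
Since $G'>0$, this contradicts the Neumann condition.

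Suppose $x\in\Omega$. The gradient and the Hessian of $G(h)$ at $x$ are
\[
p=G'(h)\nabla h,\qquad X=G'(h)\Big(D^2h-\frac{k+1}{h}\,\nabla h\otimes\nabla h\Big),
\]
and $|p|>1$. By \eqref{large}, \eqref{h} and $h\le1$,
\[
0\le\frac{h}{G'(h)}\big(\cM^+(X)+|p|\big)\le\frac52NA-\frac9{16}\,a(k+1)+2 .
\]
The right-hand side is negative by the choice of $k$, a contradiction.
\end{proof}

Applying the lemma with exterior centers gives decay at $\cD$, and applying it with centers in $\Ob$ gives the $L^\infty$ bound. Define $\gamma\in(0,1)$ by
\[
(1-\mu)\,5^\gamma=1-\mu/2 .
\]
It depends only on $\Omega,\cN,a,A$.

\begin{theo}\label{decay}
Every normalized subsolution satisfies
\[
u(x)\le C|x-z|^\gamma\qquad\text{for all }x\in\Ob,\ z\in\cD .
\]
\end{theo}

\begin{proof}
Let $z\in\cD$ and $0<r\le r_0$, and take $\xi$ from Lemma \ref{geom}. Then $U(\xi,\sigma r)=0$, $B(z,r)\subset B(\xi,2r)$ and $B(\xi,4r)\subset B(z,5r)$. Lemma \ref{three} gives
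\begin{equation}\label{step}
U(z,r)\le(1-\mu)\,U(z,5r)+r .
\end{equation}

Next we bound $S=\max_{\Ob}u^+$. If $x,x'\in\Ob$ and $|x-x'|\le r$, then $U(x',r)\le U(x,2r)$. So Lemma \ref{three} with $\xi=x$ gives
\[
S-U(x',r)\ge\mu\big(S-U(x,r)\big)-r .
\]
As $\Ob$ is compact and connected, there is $\ell=\ell(\Omega,r)$ such that any two of its points are joined by $\ell$ steps in $\Ob$ of length at most $r$. Joining $x$ to a maximum point of $u^+$, we find
\begin{equation}\label{chain}
S\le U(x,r)+\ell r\mu^{-\ell}\qquad\text{for all }x\in\Ob .
\end{equation}
Take $x=z$ and $r=r_0$. Then \eqref{step} and \eqref{chain} give $S\le(1-\mu)S+C$, so $S\le C$.

Hence there is a universal $C\ge2/\mu$ such that $U(z,r)\le Cr^\gamma$ for all $r\ge r_0$. If $r\le r_0$ and this bound holds at $5r$, then \eqref{step} gives
\[
U(z,r)\le(1-\mu/2)\,Cr^\gamma+r\le Cr^\gamma .
\]
By induction the bound holds for every $r>0$.
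\end{proof}

We arrive at the theorem of \cite{BDL}, with the dependence of the constants made explicit.

\begin{theo}\label{main}
Assume {\rm(H1)--(H6)} and $\alpha>-1$. Let $u$ be a subsolution and $v$ a supersolution of \eqref{mix} with $\beta=0$ and bounded right-hand sides $f$ and $g$. Let $m=\max_{\Ob}(u-v)\ge0$, and let $P>0$ satisfy $P^{1+\alpha}\ge\max\{\|f\|_\infty,\|g\|_\infty\}$. Then, with $C$ universal, for all $x,y\in\Ob$:
\begin{itemize}
\item[\rm(i)] if $m>0$, then $u(x)-v(y)\le m+CP\big(1+(P/m)^{1/\gamma-1}\big)|x-y|$;
\item[\rm(ii)] if $m=0$, then $u(x)-v(y)\le CP|x-y|^\gamma$.
\end{itemize}
In particular, for general $\beta$, every solution of \eqref{mix} belongs to $C^{0,\gamma}(\Ob)$, with a norm bounded in terms of $\|f\|_\infty$, $\alpha$, $\beta$ and universal constants.
\end{theo}

\begin{proof}
By Remark \ref{norm} we may take $P=1$. Theorem \ref{decay} applies to $u$ and to $-v$, and in particular bounds both from above. Since $u\le0\le v$ on $\cD$, there is a universal $C_1$ such that
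\[
u(x)-v(y)\le C_1|x-y|^\gamma\qquad\text{whenever }x\in\cD,\text{ or }y\in\cD,\text{ or }|x-y|\ge\delta .
\]
For $\varepsilon>0$ and $t\ge0$ we have $C_1t^\gamma\le\varepsilon+C_1^{1/\gamma}\varepsilon^{1-1/\gamma}t$, because $C_1t^\gamma$ is at most the first term if $t\le(\varepsilon/C_1)^{1/\gamma}$ and at most the second otherwise. So Proposition \ref{lip} applies with $L=1+C_1^{1/\gamma}\varepsilon^{1-1/\gamma}$, for every positive $\varepsilon\ge m$, and gives
\[
u(x)-v(y)\le\varepsilon+C\big(1+\varepsilon^{1-1/\gamma}\big)|x-y|\qquad\text{for all }x,y\in\Ob .
\]
Taking $\varepsilon=m$ proves (i). Taking $\varepsilon=|x-y|^\gamma$, for $x\ne y$, proves (ii), since $\Omega$ is bounded.

Finally, let $u$ solve \eqref{mix} with a general $\beta$. The proof of Lemma \ref{three} uses the equation only at a point where $u>0$, and there $\beta(u)\ge0$. So Theorem \ref{decay} still applies to $\pm u$, and gives $\|u\|_\infty\le C\|f\|_\infty^{1/(1+\alpha)}$. Now apply (ii) with $v=u$ and right-hand side $f-\beta(u)$.
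\end{proof}

\begin{rema}
The deduction of (i) and (ii) works for any exponent for which the conclusion of Theorem \ref{decay} holds. Thus, as in \cite{BDL}, the global exponent is the exponent of decay at $\cD$.
\end{rema}

\begin{rema}
The Lipschitz constant in (i) must depend on $m$. This dependence is not listed in the statement in \cite{BDL}, but it is present in the proof there. For an example, take the Laplacian in a plane domain that is flat near a junction point $0$. In polar coordinates let $u=\chi(r)r^{1/2}\cos(\vartheta/2)$, where $\cN$ corresponds to $\vartheta=0$ and $\chi$ is a cutoff equal to $1$ near $0$. Let $v=(1-s)u$ with $s>0$ small, so that $m=s\max u$. The points $x=(4m^2,0)$ and $y=0$ show that the constant is at least $1/(4m)$.
\end{rema}

\begin{rema}\label{neumann}
Estimates (i) and (ii) also hold when $\cD=\emptyset$, since Proposition \ref{lip}, Lemma \ref{three} and \eqref{chain} do not require $\cD\neq\emptyset$. Take $P=1$, and add the same constant to $u$ and $v$ so that $\min v=v(y_0)=-m$. With $S=\max u^+$, Proposition \ref{lip} gives
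\[
u(x)-v(y)\le m+15(1+S/\delta)|x-y| .
\]
Hence $U(y_0,r)\le15(1+S/\delta)r$. For $r=\min\{r_0,\delta/30\}$, inequality \eqref{chain} yields $S\le S/2+C$. So the Lipschitz constant above is universal.
\end{rema}

\section{Appendix}

We use the theorem on sums \cite[Theorem 3.2]{CIL} in the following form. Let $w_1$ be upper and $w_2$ lower semicontinuous in $\Omega$. Suppose that $w_1(x)-w_2(y)-\Phi(x,y)$ has a local maximum at a point $(x,y)\in\Omega^2$ near which $\Phi$ is $C^2$, and let $Q=D^2\Phi(x,y)$. Then for each $\lambda>0$ there are symmetric matrices $X,Y$ such that $(\nabla_x\Phi,X)\in\overline J^{2,+}w_1(x)$, $(-\nabla_y\Phi,Y)\in\overline J^{2,-}w_2(y)$ and
\begin{equation}\label{sums}
-\Big(\frac1\lambda+|Q|\Big)I\le\begin{pmatrix}X&0\\0&-Y\end{pmatrix}\le Q+\lambda Q^2 .
\end{equation}

\begin{proof}[Proof of Proposition \ref{lip}]
Let $\tau=\theta/2$ and $\omega(t)=t-t^{1+\tau}$. Take $\delta<1$ so small that $\frac12\le\omega'\le1$ on $[0,\delta]$. It will be decreased twice below, and the constants $C$ do not depend on it. With $\Lambda=8C_0/\kappa$, define
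\[
\Phi(x,y)=W(x,y)\,\omega(|x-y|),\qquad W(x,y)=1+e^{-\Lambda d(x)}+e^{-\Lambda d(y)} .
\]
On $\Ob\times\Ob$ we have $1\le W\le3$. Hence $\frac12|x-y|\le\Phi\le3|x-y|$ on the compact set $\{(x,y)\in\Ob\times\Ob:|x-y|\le\delta\}$. It suffices to prove that $u(x)-v(y)-M\Phi(x,y)\le\varepsilon$ on this set, where $M=5L$.

Suppose instead that the maximum exceeds $\varepsilon$ and is attained at $(x,y)$. Put $t=|x-y|$. Then $u(x)-v(y)>\varepsilon+Lt$, so the hypotheses give $0<t<\delta$ and $x,y\notin\cD$. Put $e=(x-y)/t$. If $x\in\cN$, then by \eqref{d} and \eqref{sphere},
\[
\nabla_x\Phi\cdot\vec n(x)=W\omega'(t)\,e\cdot\vec n(x)-\Lambda\,\omega(t)\,\dn d(x)\ge-3C_0t+\tfrac12\Lambda\kappa t>0,
\]
contrary to the Neumann condition for $u$. Since $\Phi$ is symmetric, the Neumann condition for $v$ excludes $y\in\cN$ in the same way. Thus $x,y\in\Omega$.

The vectors $p=\nabla_x\Phi$ and $q=-\nabla_y\Phi$ both differ from $W\omega'(t)e$ by at most $Ct$. So $\frac14\le|p|,|q|\le4$ if $\delta$ is small. By the product rule,
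\[
Q=D^2\Phi=W\begin{pmatrix}\mathcal B&-\mathcal B\\-\mathcal B&\mathcal B\end{pmatrix}+R,\qquad
\mathcal B=\omega''(t)\,e\otimes e+\frac{\omega'(t)}t\,(I-e\otimes e),
\]
where $|R|\le C$ and $\omega''(t)=-\tau(1+\tau)t^{\tau-1}$. In particular $|Q|\le C/t$.

Apply the theorem on sums to $u/M$ and $v/M$ with $\lambda=t$. The two sides of \eqref{sums} give $|X|\le C/t$. The block matrix in $Q$ annihilates the vectors $(\zeta,\zeta)$, and has $(e,-e)$ as an eigenvector with eigenvalue $2\omega''(t)$. Testing the right inequality of \eqref{sums} on these vectors, and using $1\le t^{2\tau-1}$, we obtain
\[
X-Y\le CI,\qquad(X-Y)e\cdot e\le4W\omega''(t)+Ct\,\omega''(t)^2+C\le-4\tau t^{\tau-1}+Ct^{2\tau-1}.
\]
So all eigenvalues of $X-Y$ are at most $C$, and the smallest obeys the last bound. Therefore
\[
\cM^+(X-Y)\le-4a\tau t^{\tau-1}+Ct^{2\tau-1}.
\]
Since $M|p|,M|q|>1$, we can use \eqref{large}. Together with (H2)--(H4) and $\theta=2\tau$, it gives
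\begin{align*}
-8\le-|p|-|q|&\le\frac{F(x,Mp,MX)-F(y,Mq,MY)}{M}\\
&\le\cM^+(X-Y)+c_F|p-q|+c_F|X|\,t^\theta\\
&\le-4a\tau t^{\tau-1}+Ct^{2\tau-1}.
\end{align*}
Multiplying by $t^{1-\tau}$, we get $4a\tau\le Ct^\tau\le C\delta^\tau$. This is false for a sufficiently small universal $\delta$.
\end{proof}

\end{document}
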